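# Gromov–Hausdorff limits of nilmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rong's theorem that a compact Gromov–Hausdorff limit of nilmanifolds is homeomorphic to a nilmanifold, under either a lower sectional curvature bound, or a lower Ricci curvature bound and the local rewinding Reifenberg condition. The main step uses only the Ricci bound: a coarea argument shows that the limit of the deck groups acts freely. We also show that standard nilmanifolds can collapse with bounded curvature to an exotic 7-torus. Hence the diffeomorphism asserted in the Ricci case cannot refer to the smooth structure of the limit metric.

## 0. Introduction

Let $M_i\xrightarrow{\rm GH}X$ be a sequence of closed $n$-manifolds such that
$$\operatorname{Ric}_{M_i}\ge-(n-1),\qquad \operatorname{diam}M_i\le D,\qquad M_i\text{ is homeomorphic to a nilmanifold}.\tag{0.1}$$
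A nilmanifold is the quotient of a simply connected nilpotent Lie group by a lattice. We ask when $X$ is again a nilmanifold. For tori, Zamora [Za] excluded collapse to an interval under a lower sectional curvature bound, and Bruè, Naber and Semola then proved the following.

**Theorem 0.2** ([BNS]). *If the $M_i$ are homeomorphic to tori and $\sec_{M_i}\ge-1$, then $X$ is homeomorphic to a torus.*

A lower Ricci bound alone does not suffice [Zh]. A point $x$ of a metric space is a *$(\delta,\rho)$-Reifenberg point* (RP) of dimension $m$ if $d_{\rm GH}(B_s(x),B_s^m(0))<\delta s$ for all $0<s<\rho$, where $B^m_s(0)\subset\mathbb R^m$. A point $x$ of a Riemannian $n$-manifold is a *$(\delta,\rho)$-local rewinding Reifenberg point* (LRRP) if its lifts to the universal cover of $B_\rho(x)$ are $(\delta,\rho)$-RP of dimension $n$.

**Theorem A.** *Let $M_i\xrightarrow{\rm GH}X$ satisfy (0.1).*

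(A1) *For each $\epsilon>0$ there is $\delta(n,\epsilon)>0$ with the following property. If all points of all $M_i$ are $(\delta,\rho)$-LRRP with $\delta\le\delta(n,\epsilon)$, then $X$ is homeomorphic to a nilmanifold, and all its points are $(\epsilon,\rho')$-RP for some $0<\rho'\le\rho$.*

(A2) *If $\sec_{M_i}\ge-1$, then $X$ is homeomorphic to a nilmanifold.*

This is the main theorem of Rong [Ro1, Theorem B]. Part (A2) is his (B2). Part (A1) differs from the wording of his (B1) in two respects.

First, [Ro1] writes $\delta$ for both Reifenberg constants. The argument there passes through volume comparison, which changes the constant. We keep the two constants apart and do not claim that they are equal.

Second, (B1) says that $X$ is *diffeomorphic* to a nilmanifold. If this means that the metric space $X$ admits such a smooth structure, it follows from (A1). If it refers to a smooth structure determined by the limit metric, it is false:

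**Proposition 0.3.** *A standard 8-dimensional nilmanifold carries metrics with $|\sec|\le1$ that converge to a smooth Riemannian 7-manifold not diffeomorphic to any nilmanifold. For every $\delta>0$ there is $\rho>0$ such that all points of these metrics are $(\delta,\rho)$-LRRP.*

To describe the proof of Theorem A, put $\Gamma_i=\pi_1(M_i,p_i)$ and pass to a subsequence so that
$$\begin{array}{ccc}(\tilde M_i,\tilde p_i,\Gamma_i)&\xrightarrow{\ \rm eqGH\ }&(Y,\tilde p,G)\\ \downarrow{\scriptstyle P_i}&&\downarrow{\scriptstyle P}\\ (M_i,p_i)&\xrightarrow{\ \rm GH\ }&(X=Y/G,\,p).\end{array}\tag{0.4}$$
The main step needs neither of the extra hypotheses in Theorem A.

**Theorem 0.5** (Freeness). *Under (0.1), $\mathcal H^n(Y)>0$ and $G$ has no nontrivial compact subgroup. In particular, $G$ acts freely and its identity component $G_0$ is contractible.*

We prove this by mapping $X$ onto an auxiliary nilmanifold and examining one generic fiber. A blow-up argument then shows that $X$ is a manifold. Asphericity follows at once: a sphere in $Y$ can be moved into the contractible manifold $\tilde M_i$, so its image in $X$ is null-homotopic.

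Rong proceeds in the opposite order. He obtains noncollapsing of $\tilde M_i$ from Gromov's filling estimates, and contractibility of $Y$ from a comparison with left-invariant metrics. He then deduces freeness using Smith theory and frame bundles, and in the Ricci case he also applies the nilpotent fibration theorem of [Ro2]. Another route to asphericity proposed in [Ro1] goes through singular fibrations, whose topological form has since been constructed under the LRRP condition by Wang [Wa]. We use none of these tools, nor the generalized Margulis lemma.

The use of (0.4), and the final appeals to Kapovitch's theorem and to topological rigidity, follow [BNS] and [Ro1]. Precedents for individual lemmas are noted where they occur.

Section 1 lists the results we quote. Section 2 proves Theorem 0.5, Section 3 proves Theorem A, and Section 4 proves Proposition 0.3.

## 1. Preliminaries

### 1.1. Equivariant convergence

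For an isometry $g$ of a pointed space $(Y,y)$, write $|g|=d(y,gy)$. Let proper length spaces $(Y_i,y_i)$ converge to $(Y,y)$, and let $G_i$ be closed groups of isometries of $Y_i$. After passing to a subsequence, $G_i$ converges to a closed group $G$ of isometries, and $Y_i/G_i\to Y/G$ [FY, §3]. Every element of $G$ is a limit of elements of $G_i$. Every sequence $g_i\in G_i$ with $|g_i|$ bounded subconverges to an element of $G$.

A closed group of isometries of a proper space acts properly. Its orbits are closed and homeomorphic to the coset spaces $G/G_y$. A free proper action of a Lie group on such a space is a principal bundle [Pa].

We realize $M_i\to X$ as Hausdorff convergence in a compact metric space $Z=X\sqcup\bigsqcup_iM_i$, compatibly with (0.4). A continuous map from $X$ to a closed topological manifold extends to a neighborhood of $X$ in $Z$, and hence to $M_i$ for large $i$. Sufficiently close maps into such a manifold are homotopic.

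### 1.2. Limit spaces

**Theorem 1.1.** *Let $(Y,y)$ be a limit of complete $n$-manifolds $(Y_i,y_i)$ with $\operatorname{Ric}\ge-(n-1)$.*

(1.1.1) *$\operatorname{Isom}(Y)$ is a Lie group* [CoN].

(1.1.2) *$\mathcal H^n$ is finite on bounded sets. If $\mathcal H^n(Y)>0$, then $\liminf\operatorname{vol}B_1(y_i)>0$* [CC].

(1.1.3) *The fixed set of a nontrivial isometry of $Y$ is $\mathcal H^n$-null* [So, Lemma 4.1], [GS, Lemma 4.1].

The references state (1.1.3) for the limit measure. By Bishop–Gromov, that measure locally dominates a positive multiple of $\mathcal H^n$.

**Theorem 1.2** ([Co], [CC, Appendix 1]).

(1.2.1) *There are $\epsilon(m),c(m)>0$ such that a complete length space whose points are all $(\epsilon(m),\rho)$-RP of dimension $m$ is a topological $m$-manifold. In it, for $s\le\rho/c(m)$, each $s$-ball contracts inside the concentric $c(m)s$-ball.*

(1.2.2) *Given $\epsilon,\rho>0$, there are $\delta(n,\epsilon)>0$ and $0<r(n,\epsilon,\rho)<\rho/4$ with the following property. Let $u$ be a $(\delta(n,\epsilon),\rho)$-RP of an $n$-manifold with $\operatorname{Ric}\ge-(n-1)$, in which the closed balls about $u$ of radius less than $\rho$ are compact. Then all points of $B_r(u)$ are $(\epsilon,r)$-RP.*

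**Theorem 1.3** ([Pe], [Ka1], [Ka2]). *Each point of a finite-dimensional Alexandrov space has a neighborhood homeomorphic to its tangent cone. Moreover, if $Y$ is a noncollapsed limit of complete $n$-manifolds $Y_i$ with $\sec\ge-1$, then:*

(1.3.1) *each compact subset of $Y$ admits embeddings into $Y_i$ that converge to its inclusion in $Y$;*

(1.3.2) *every iterated space of directions of $Y$ is homeomorphic to a sphere.*

### 1.3. Nilpotent groups and nilmanifolds

**Theorem 1.4** (Malcev theory; see [Ra, Chapter II]).

(1.4.1) *A compactly generated nilpotent Lie group $G$ admits a continuous homomorphism $\iota:G\to N$ to a simply connected nilpotent Lie group, with compact kernel $K$ and closed cocompact image. The subgroup $\iota(G_0)$ is closed and normal in $N$, and $G/G_0K$ is a lattice in $N/\iota(G_0)$.*

(1.4.2) *A closed subgroup of $N$ is cocompact in its hull, the smallest closed connected subgroup containing it.*

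(1.4.3) *An epimorphism between the fundamental groups of two nilmanifolds is induced by a smooth fiber bundle projection whose fiber is a nilmanifold.*

In (1.4.1), $K$ is the preimage of the torsion subgroup of $G/T$, where $T$ is the maximal torus of $G_0$. It contains every compact subgroup of $G$. For (1.4.3) see also [DK, Lemma 4.1].

**Theorem 1.5.** *A closed topological manifold homotopy equivalent to a nilmanifold is homeomorphic to it.*

This is [FH] in dimensions at least 5 and [FQ, §11.5] in dimension 4. In dimension 3 it follows from geometrization [AFW, Chapter 2], and in lower dimensions it is classical.

### 1.4. Hausdorff measure

**Theorem 1.6.**

(1.6.1) (Eilenberg; [Fe, 2.10.25]) *Let $f:Y\to W$ be a Lipschitz map from a metric space to a closed Riemannian $q$-manifold, and let $q\le n$. There is a constant $c$ such that for every $A\subset Y$,*
$$\int_W^*\mathcal H^{n-q}(A\cap f^{-1}(w))\,dw\le c\,\mathcal H^n(A).$$

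(1.6.2) (Szpilrajn; [HW, Chapter VII]) *A nonempty separable metric space of topological dimension $d$ has $\mathcal H^d>0$. Consequently $\mathcal H^{d'}=\infty$ for $0\le d'<d$.*

## 2. Proof of Theorem 0.5

Assume (0.1) and (0.4). The groups $\Gamma_i$ are nilpotent of class at most $n$, so $G$ is nilpotent. It is a Lie group by (1.1.1), and it is generated by the compact set $\{|g|\le3D\}$. Take $\iota,K,N$ from (1.4.1), and put
$$Q=G/G_0,\qquad \bar Q=G/G_0K,\qquad k=\dim G-\dim K.$$
Let $W$ be the nilmanifold with fundamental group $\bar Q$, and let $q=\dim W$. Then $\dim N=k+q$.

### 2.1. Three lemmas

The first lemma is a case of the construction in [FY, Theorem 3.10]. Put $S_i=\{\gamma\in\Gamma_i:|\gamma|<4D\}$.

**Lemma 2.1.** *For large $i$ there are epimorphisms $\theta_i:\Gamma_i\to Q$ with the following property. If $\gamma_i\in S_i$ converges to $g$ along a subsequence, then eventually $\theta_i(\gamma_i)=gG_0$ along that subsequence.*

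*Proof.* Since $\tilde M_i$ is simply connected, $\Gamma_i$ is presented by the generators $S_i$ and the relations $\gamma\gamma'=\gamma''$ that hold among them [BH, I.8.10]. Define $\theta_i$ on $S_i$ by composing an equivariant Gromov–Hausdorff approximation with $G\to Q$. The stated property holds because $Q$ is discrete.

For large $i$ all relations are respected, since a sequence of violated relations would have a convergent subsequence. Finally, the generating set $\{|g|\le3D\}$ meets only finitely many cosets of $G_0$, so $\theta_i$ is onto for large $i$. ∎

The next lemma is a variant of [Ro1, Lemma 3.2].

**Lemma 2.2.** $k+q\ge n$.

*Proof.* Each quotient of the lower central series of $\Gamma_i$ is generated by finitely many iterated commutators of elements of $S_i$. These satisfy $|c|\le c(n)D$. Adjoin them one at a time, starting with the deepest. This gives a chain of normal subgroups with cyclic quotients, exactly $n$ of which are infinite. Thus we have subgroups
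$$A_{i,1}\subset A'_{i,1}\subset A_{i,2}\subset A'_{i,2}\subset\dots\subset A_{i,n}\subset A'_{i,n}$$
such that $A'_{i,l}/A_{i,l}$ is infinite cyclic, generated by the class of some $c$ with $|c|\le c(n)D$. Pass to a subsequence so that they converge to closed subgroups $A_l\subset A'_l$ of $G$.

The function $t\mapsto d(c^t\tilde p_i,A_{i,l}\tilde p_i)$, $t\in\mathbb N$, starts at zero, is unbounded, and changes by at most $|c|$ at each step. Given $R>0$, multiply a suitable $c^t$ on the left by an element of $A_{i,l}$ to obtain $\gamma_i\in A'_{i,l}$ with
$$R\le d(\gamma_i\tilde p_i,A_{i,l}\tilde p_i)=|\gamma_i|\le R+c(n)D.$$
In the limit we get $g\in A'_l$ with $d(g\tilde p,A_l\tilde p)\ge R$. Hence $A_l$ is not cocompact in $A'_l$.

Since $\iota$ is proper, the same holds for their images in $N$. By (1.4.2), the hull of $\iota(A'_l)$ has larger dimension than the hull of $\iota(A_l)$. The dimension therefore increases at least $n$ times along the chain, and $\dim N\ge n$. ∎

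The third lemma says that the fibers of a map between nilmanifolds carry its whole kernel. It refines the fact that such an epimorphism is cohomologically essential (compare [DK]).

**Lemma 2.3.** *Let $f:M^n\to W^q$ be a continuous map of nilmanifolds that is surjective on fundamental groups, with kernel $H$. Let $w\in W$.*

(2.3.1) *The fiber $f^{-1}(w)$ is nonempty.*

(2.3.2) *If a normal subgroup $\Lambda$ of $\pi_1(M)$ contains the classes of all loops in some open set $U\supset f^{-1}(w)$, then $H\subset\Lambda$.*

*Proof.* After a small perturbation, $f$ is smooth and $w$ is a regular value. By compactness, this preserves the inclusion $f^{-1}(w)\subset U$. It would also preserve emptiness of the fiber.

By (1.4.3), $f$ is homotopic to a bundle projection whose fiber $F$ is a nilmanifold with $\pi_1(F)=H$. The cover of $M$ corresponding to $H$ is a bundle over $\tilde W\cong\mathbb R^q$, so it is $F\times\mathbb R^q$. The homotopy lifts to a proper homotopy between a lift $\hat f:F\times\mathbb R^q\to\mathbb R^q$ of $f$ and the projection.

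Let $\hat w$ lie over $w$. The closed oriented manifold $F'=\hat f^{-1}(\hat w)$ is then homologous to $F$. Hence it represents a generator of $H_{n-q}(F\times\mathbb R^q)\cong\mathbb Z$. This proves (2.3.1).

In (2.3.2), $F'$ projects into $U$. It therefore lifts to $F''\times\mathbb R^q$, where $F''\to F$ is the connected cover corresponding to $H\cap\Lambda$. So $H_{n-q}(F'')\to H_{n-q}(F)$ is onto, which forces this cover to have one sheet. ∎

### 2.2. Proof of Theorem 0.5

*Step 1. A Lipschitz map of $X$ onto $W$.* All isotropy groups of $G$ lie in $K$. Hence $Y/G_0K\to X$ is a path connected regular covering with group $\bar Q$. Its classifying map $\psi:X\to W$ is surjective on fundamental groups. After approximation, we may assume that $\psi$ is Lipschitz.

Extend $\psi$ continuously to a neighborhood of $X$ in $Z$, and let $\psi_i$ be the restriction to $M_i$. Every loop in $X$ is a uniform limit of loops in $M_i$, and $\bar Q$ is finitely generated. So $\psi_{i*}:\Gamma_i\to\bar Q$ is onto for large $i$, and in particular $q\le n$. By (2.3.1), $\psi_i$ is onto for large $i$. Therefore $\psi$ is onto.

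*Step 2. A generic fiber.* Put $B=B_{2D}(\tilde p)$ and $f=\psi\circ P:Y\to W$. Every $G$-orbit $\mathcal O$ meets $B$ in a nonempty manifold of dimension at least $k$. By Lemma 2.2 and (1.6.2),
$$\mathcal H^{n-q}(\mathcal O\cap B)>0.\tag{2.4}$$
Every fiber of $f$ is a nonempty union of orbits. So (1.6.1) gives $\mathcal H^n(B)>0$, which is the first assertion of the theorem.

Let $Y_{\rm sing}$ be the set of points with nontrivial isotropy. Each of them is fixed by a nontrivial torsion element of $K$. The torsion elements of the nilpotent group $K$ form a subgroup. This subgroup is countable, since $K_0$ is a torus of finite index in $K$. Hence $\mathcal H^n(Y_{\rm sing})=0$ by (1.1.3).

Applying (1.6.1) to $B$ and to $B\cap Y_{\rm sing}$, we find $w\in W$ with
$$\mathcal H^{n-q}(f^{-1}(w)\cap B)<\infty,\qquad \mathcal H^{n-q}(f^{-1}(w)\cap B\cap Y_{\rm sing})=0.$$
By (2.4), $f^{-1}(w)$ consists of countably many orbits, all of them free. By (1.6.2) their dimension is at most $n-q$. Thus
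$$\dim G\le n-q\le k=\dim G-\dim K,$$
and $K$ is finite.

*Step 3. $K$ is trivial.* The set $E=\psi^{-1}(w)\subset X$ is compact and countable, and $G$ acts freely on $P^{-1}(E)$. Since $G_0$ is open and normal, compactness gives $0<r\le D/3$ such that
$$y\in P^{-1}(E),\quad d(y,gy)\le3r\quad\Longrightarrow\quad g\in G_0.\tag{2.5}$$
Being compact and countable, $E$ splits into finitely many disjoint compact sets $E_a$ of diameter less than $r/2$. Choose $x_a\in E_a$, and choose $x_{i,a}\in M_i$ converging to $x_a$.

Fix $\eta<r/4$ so small that the $\eta$-neighborhoods of the $E_a$ in $Z$ are disjoint. Put $U_i=\{x\in M_i:d(x,E)<\eta\}$. For large $i$, the set $U_i$ contains $\psi_i^{-1}(w)$, and each of its components lies in one of the balls $B_r(x_{i,a})$.

A loop in $B_r(x_{i,a})$ is freely homotopic to a product of loops at $x_{i,a}$ of length less than $3r$. These correspond to deck transformations that move a chosen lift $\tilde x_{i,a}\in\bar B_D(\tilde p_i)$ by less than $3r$. Such transformations belong to $S_i$, and by (2.5) all their limits lie in $G_0$. By Lemma 2.1, $\theta_i$ is therefore trivial on all loops in $U_i$ for large $i$.

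Now (2.3.2) gives $\ker\psi_{i*}\subset\ker\theta_i$, so there is an epimorphism $\bar Q\to Q$. Its composite with the projection $Q\to\bar Q$ is a surjective endomorphism of $\bar Q$. Finitely generated nilpotent groups are Hopfian, so this composite is injective. Hence $Q\cong\bar Q$ is torsion free, and $K\subset G_0$.

Thus $G_0\to\iota(G_0)$ is a connected covering, with group $K$, of a simply connected group. It follows that $K$ is trivial, and that $G_0\cong\iota(G_0)$ is contractible. ∎

## 3. Proof of Theorem A

### 3.1. Blow-ups of a free action

Let $C$ be $\mathbb R^n$, or a tangent cone of a noncollapsed limit of $n$-manifolds with $\sec\ge-1$. Let $o$ be its vertex. Write $C=\mathbb R^l\times C'$, where $C'$ contains no line. The stabilizer $O$ of $o$ in $\operatorname{Isom}(C)$ is a compact Lie group, and it commutes with dilations. We have $\operatorname{Isom}(C)=\mathbb R^l\rtimes O$, and we call the image of an isometry in $O$ its *linear part*.

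In this section "close" refers to the pointed Gromov–Hausdorff distance. The following lemma covers both cases of Theorem A. For compact groups acting on Alexandrov spaces, the resulting splitting of tangent cones is used in [BNS]. Comparing powers of an isometry across scales is in the spirit of [PR].

**Lemma 3.1.** *For every $\epsilon>0$ there is $\delta(C,\epsilon)>0$ with the following property. Let $G$ be a closed Lie group of isometries acting freely on a proper length space $Y$, and let $A\subset Y$ be compact. Suppose that $(s^{-1}Y,y)$ is $\delta$-close to $(C,o)$ for all $y\in A$ and $0<s\le\rho$.*

*Then there is $\rho'>0$ such that, for all $y\in A$ and $0<s\le\rho'$, the space $(s^{-1}(Y/G),Gy)$ is $\epsilon$-close to $(\mathbb R^{l'}\times C',o)$ for some $l'\le l$.*

*Proof.* With $y$ as base point, put
$$\|g\|_s=s^{-1}\max\{d(z,gz):z\in\bar B_s(y)\}.$$
For $a\in O$ this number is independent of $s$, and we write it as $\|a\|$. Freeness and properness imply:

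(3.1.1) If $y_j\in A$ and $d(y_j,g_jy_j)\to0$, then $g_j\to1$.

*Step 1. An element that almost fixes $y$ rotates little.* Choose $\kappa>0$ so that $\{a\in O:\|a\|\le\kappa\}$ contains no nontrivial subgroup. By compactness there is $t_0$ such that each $a\in O$ with $\|a\|\ge\kappa$ has a power with $\|a^t\|>\kappa$ and $1\le t\le t_0$.

There is then $\eta=\eta(C)>0$ such that, if $\delta\le\eta$, $y\in A$ and $s\le\rho$,
$$|g|\le\eta s,\quad\|g\|_s\ge\kappa\quad\Longrightarrow\quad\|g^t\|_{2t_0s}\ge\kappa\ \text{ for some }1\le t\le t_0.$$
Indeed, rescaled counterexamples with $\eta\to0$ would subconverge to an element of $O$ contradicting the choice of $t_0$.

Replacing $(g,s)$ by $(g^t,2t_0s)$ at least halves the ratio $|g|/s$. We can therefore repeat this until the scale lies in $(\rho,2t_0\rho]$. After $J$ repetitions we have an element $h$ with $|h|\le2^{-J}\eta\cdot 2t_0\rho$ that moves some point of $\bar B_{2t_0\rho}(y)$ by at least $\kappa\rho$. By (3.1.1), $J$ is bounded. Hence there is $0<\sigma\le\rho$ such that
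$$y\in A,\quad s\le\sigma,\quad|g|\le\eta s\quad\Longrightarrow\quad\|g\|_s<\kappa.\tag{3.1.2}$$

*Step 2. Blow-ups consist of translations.* Suppose that the lemma fails for some $\epsilon$. Take counterexamples $(Y_j,G_j,A_j)$ with $\delta_j\to0$, and let $\sigma_j$ be given by Step 1. The conclusion fails at some $y_j\in A_j$ and some scale $r_j$, which we may take as small as we like. By (3.1.1) we may arrange that $r_j\le\sigma_j/j$, and that every $g\in G_j$ with $|g|\le jr_j$ can be written as
$$g=\exp v,\qquad |\exp tv|\le\sigma_j/j\quad\text{for }0\le t\le1.\tag{3.1.3}$$

Consider any scales $s_j\le\sigma_j/j$ and any subsequential limit $(s_j^{-1}Y_j,y_j,G_j)\to(C,o,V)$. By (3.1.2), each $g\in V$ satisfies $\|g\|_s\le\kappa$ for all $s>|g|/\eta$. Letting $s\to\infty$ shows that its linear part $a$ satisfies $\|a\|\le\kappa$. The linear parts form a group, so they are trivial. Thus $V$ is a closed subgroup of $\mathbb R^l$.

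*Step 3. At scale $r_j$, the group $V$ is connected.* Let $g\in V$. Write $g=\lim\exp v_j$ with $v_j$ as in (3.1.3), and put $s_j=\max_{0\le t\le1}|\exp tv_j|$.

Suppose that $s_j/r_j\to\infty$ along a subsequence, and choose $h_j=\exp t_jv_j$ realizing the maximum. At scale $s_j$, these elements subconverge by Step 2 to a translation $h$ of length 1. But $h_j^2$ equals $\exp tv_j$ or $\exp(tv_j)\exp(v_j)$ for some $t\in[0,1]$. Hence $|h_j^2|\le s_j+O(r_j)$, which gives $2=|h^2|\le1$, a contradiction.

So $s_j/r_j$ is bounded. At scale $r_j$, the arcs $\{\exp(tv_j)y_j:0\le t\le1\}$ then subconverge to a connected subset of $Vo$ containing $o$ and $go$.

Therefore $V$ is a linear subspace, and $r_j^{-1}(Y_j/G_j)$ subconverges to $V^\perp\times C'$. This contradicts the choice of $y_j$ and $r_j$. ∎

### 3.2. Reifenberg points on the universal cover

The next statement is [Ro1, (1.11.2)]; see also [CRX, Theorem 2.1]. We include a proof.

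**Lemma 3.2.** *Let $M$ be a closed $n$-manifold with $\operatorname{Ric}\ge-(n-1)$ whose points are $(\delta,\rho)$-LRRP, where $\delta\le\delta(n)$. Suppose that all unit balls in $\tilde M$ have volume at least $v>0$. Then all points of $\tilde M$ are $(\delta,\rho_1)$-RP, where $\rho_1=\rho_1(n,\rho,v)>0$.*

*Proof.* Let $\tilde x\in\tilde M$ lie over $x$, and let $(U,u)$ be the universal cover of $(B_\rho(x),x)$. The component of the preimage of $B_\rho(x)$ containing $\tilde x$ is $U/L$, for a group $L$ of deck transformations. By (1.2.2), all points of $B_r(u)$ are $(\epsilon_0,r)$-RP, where $\epsilon_0$ is a small constant and $r=r(n,\rho)<\rho/4$.

The number of elements of $L$ that move $u$ by less than $r$ is at most
$$\operatorname{vol}B_{2r}(u)/\operatorname{vol}B_r(\tilde x).$$
By volume comparison, this is less than an integer $\nu=\nu(n,\rho,v)$.

Suppose that $g\in L\setminus\{1\}$ moves $u$ by at most $r/(100\nu)$. Then $1,g,\dots,g^{\nu-1}$ are not distinct, so $g$ has order less than $\nu$. Let $\omega(z)$ be the diameter of the $\langle g\rangle$-orbit of $z$. We have $\omega(u)\le r/100$.

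Given $z\in B_{r/2}(u)$ with $\omega(z)\le r/100$, choose a minimum point $z'$ of the $g$-invariant function $\max_td(\cdot,g^tz)$. The whole orbit of $z'$ consists of minimum points, and it lies within distance $\omega(z)$ of $z$.

In Euclidean space the square of the corresponding function is uniformly convex, so its almost minimum points lie near the circumcenter. Comparing $B_{10\omega(z)}(z)$ with a Euclidean ball therefore gives $\omega(z')\le\omega(z)/2$, provided $\epsilon_0$ is small. Iterating from $u$, we obtain a sequence in $\bar B_{r/50}(u)$ that converges to a fixed point of $g$. This is impossible for a deck transformation.

Thus every nontrivial element of $L$ moves $u$ by more than $r/(100\nu)$. With $\rho_1=r/(400\nu)$, the ball $B_{\rho_1}(u)$ maps isometrically onto $B_{\rho_1}(\tilde x)$. ∎

### 3.3. Proof of Theorem A

We may assume that $X$ is not a point. By Theorem 0.5, $G$ acts freely and $G_0$ is contractible. By the same theorem, (1.1.2) and the diameter bound, the unit balls in $\tilde M_i$ have a uniform positive lower volume bound.

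*Step 1. $X$ is a topological manifold.* In case (A1), Lemma 3.2 shows that all points of $\tilde M_i$ are $(\delta,\rho_1)$-RP. So all points of $Y$ are $(2\delta,\rho_1)$-RP. Apply Lemma 3.1 with $C=\mathbb R^n$ and $A=\bar B_D(\tilde p)$. For all $x\in X$ and all small $s$, the space $(s^{-1}X,x)$ is close to some $\mathbb R^m$, with an error that tends to zero with $\delta$.

The integer $m$ is locally constant in $(x,s)$, hence constant. So for $\delta\le\delta(n,\epsilon)$, all points of $X$ are $(\epsilon,\rho')$-RP of dimension $m$, for some $0<\rho'\le\rho$. We may assume that $\epsilon$ is small. Then $X$ is a manifold by (1.2.1).

In case (A2), $X$ and $Y$ are Alexandrov spaces. Let $x=P(y)$. Apply Lemma 3.1 with $C=T_yY$, $A=\{y\}$ and arbitrarily small $\epsilon$. This gives an isometric splitting
$$T_yY=\mathbb R^j\times T_xX$$
for some $j$. The space of directions of $X$ at $x$ is therefore an iterated space of directions of $Y$. It is a sphere by (1.3.2), so $X$ is a manifold by the first assertion of Theorem 1.3.

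*Step 2. $X$ is aspherical.* Extend the identity of $X$ to a neighborhood in $Z$, and let $f_i:M_i\to X$ be the restrictions. Let $\phi:S^j\to Y$ be continuous, with $j\ge1$.

The map $\phi$ is a uniform limit of continuous maps $\phi_i:S^j\to\tilde M_i$. In case (A2) this is (1.3.1). In case (A1), triangulate $S^j$ finely, move the vertices into $\tilde M_i$, and extend over the skeleta using the uniform local contractibility in (1.2.1).

The maps $f_i\circ P_i\circ\phi_i$ converge uniformly to $P\circ\phi$, so for large $i$ they are homotopic to it. They are null-homotopic because $\tilde M_i$ is contractible. Thus $P_*:\pi_j(Y)\to\pi_j(X)$ is zero for every $j\ge1$.

On the other hand, $P$ is a principal $G$-bundle and $G_0$ is contractible. By the homotopy exact sequence, $P_*$ is injective for $j\ge1$ and bijective for $j\ge2$. Hence $\pi_j(Y)=0$ for all $j\ge1$, and $X$ is aspherical with $\pi_1(X)\cong G/G_0=\pi_1(W)$.

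So $X$ is a closed manifold homotopy equivalent to the nilmanifold $W$. By Theorem 1.5 it is homeomorphic to $W$. ∎

## 4. Proof of Proposition 0.3

We use smoothing theory [KS, Essays I, IV and V]. For a closed smooth manifold $M$ of dimension at least 5, concordance classes of smoothings correspond to $[M,\mathrm{Top}/O]$. This correspondence is compatible with restriction to open sets and with products, and concordant smoothings are diffeomorphic. Also, $\pi_7(\mathrm{Top}/O)\cong\mathbb Z/28$ is the group of homotopy 7-spheres.

*The base.* Let $\Sigma$ be a homotopy 7-sphere of order 7, and put $X=T^7\#\Sigma$. This manifold is not diffeomorphic to $T^7$ ([Wl, §15A]; see also [Da, Theorem 1]). Every nilmanifold with fundamental group $\mathbb Z^7$ is the standard torus, so $X$ is not diffeomorphic to any nilmanifold.

*The total space.* Let $x_1,\dots,x_7$ be the standard basis of $H^1(T^7;\mathbb Z)$. Let $M_0\to T^7$ be the principal circle bundle with Euler class $x_1x_2$. Then $M_0$ is the product of the Heisenberg 3-manifold with $T^5$, so it is a nilmanifold.

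Trivialize this bundle over the disc in which the connected sum is formed. Regluing the disc gives a smooth principal circle bundle $M\to X$. The manifold $M$ is the smoothing of $M_0$ classified by
$$M_0\xrightarrow{\ u\ }S^7\xrightarrow{\ \Sigma\ }\mathrm{Top}/O,$$
where $u$ is the bundle projection followed by the collapse of the complement of the disc.

The class $x_1x_2$ pulls back to zero on $M_0$. Hence so does $x_1\cdots x_7$, and $u$ is zero on $H^7(\,\cdot\,;\mathbb Z)$. By Hopf's theorem, $u$ is null-homotopic on the 7-skeleton of $M_0$. It therefore factors, up to homotopy, through a wedge of 8-spheres.

The group $\pi_8(S^7)\cong\mathbb Z/2$ consists of suspensions, so composition
$$\pi_7(\mathrm{Top}/O)\times\pi_8(S^7)\to\pi_8(\mathrm{Top}/O)$$
is bilinear. It vanishes when the first argument has order 7. Thus $\Sigma\circ u$ is null-homotopic, and $M$ is diffeomorphic to $M_0$.

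*The metrics.* Choose a smooth metric $g_X$ on $X$ and a connection form $\alpha$ on $M$, and put $g_\tau=g_X+\tau^2\alpha^2$. As $\tau\to0$, we have $(M,g_\tau)\to(X,g_X)$.

Over a small ball $B\subset X$, unwrap the circle. The lifted metric on $B\times\mathbb R$ has the form $g_X+(dt+\tau\beta)^2$ for a fixed 1-form $\beta$ on $B$. It converges smoothly to the product metric. So the curvature of $g_\tau$ is uniformly bounded, and one fixed rescaling gives $|\sec|\le1$.

For some $\rho_0>0$ and all small $\tau$, these local covers also have injectivity radius at least $\rho_0$ at points over the half-size balls, which we may assume cover $X$. For $\rho<\rho_0$, the universal cover of a $\rho$-ball in $M$ maps to such a local cover by a local isometry. Its injectivity radius at a lift of the center is therefore at least $\rho$. Given $\delta>0$, the curvature bound now shows that all points are $(\delta,\rho)$-LRRP when $\rho$ is small. ∎

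**Remark 4.1.** The circle action on $M\cong M_0$ determines the same subgroup of $\pi_1(M_0)$ as the algebraic action, but the two quotients are not diffeomorphic. The proof of (B1) in [Ro1] identifies two such actions by Malcev rigidity, and this is the step that the example contradicts.

## References

[AFW] M. Aschenbrenner, S. Friedl, H. Wilton, *3-Manifold Groups*, EMS, 2015.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BNS] E. Bruè, A. Naber, D. Semola, *Stability of tori under lower sectional curvature*, arXiv:2307.03824.

[CC] J. Cheeger, T. Colding, *On the structure of spaces with Ricci curvature bounded below I*, J. Differential Geom. 46 (1997).

[Co] T. Colding, *Ricci curvature and volume convergence*, Ann. of Math. 145 (1997).

[CoN] T. Colding, A. Naber, *Sharp Hölder continuity of tangent cones for spaces with a lower Ricci curvature bound and applications*, Ann. of Math. 176 (2012).

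[CRX] L. Chen, X. Rong, S. Xu, *Quantitative volume space form rigidity under lower Ricci curvature bound*, arXiv:1604.06986.

[Da] J. F. Davis, *Minicourse on smoothing theory*, lecture notes, Göttingen, 2015.

[DK] A. Dranishnikov, N. Kuanyshov, *On the LS-category of homomorphisms*, arXiv:2203.03734.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FH] F. T. Farrell, W.-C. Hsiang, *Topological characterization of flat and almost flat Riemannian manifolds $M^n$ ($n\ne3,4$)*, Amer. J. Math. 105 (1983).

[FQ] M. Freedman, F. Quinn, *Topology of 4-Manifolds*, Princeton, 1990.

[FY] K. Fukaya, T. Yamaguchi, *The fundamental groups of almost nonnegatively curved manifolds*, Ann. of Math. 136 (1992).

[GS] L. Guijarro, J. Santos-Rodríguez, *On the isometry group of $RCD^*(K,N)$-spaces*, Manuscripta Math. 158 (2019).

[HW] W. Hurewicz, H. Wallman, *Dimension Theory*, Princeton, 1941.

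[Ka1] V. Kapovitch, *Regularity of limits of noncollapsing sequences of manifolds*, Geom. Funct. Anal. 12 (2002).

[Ka2] V. Kapovitch, *Perelman's stability theorem*, Surveys in Differential Geometry XI (2007).

[KS] R. Kirby, L. Siebenmann, *Foundational Essays on Topological Manifolds, Smoothings, and Triangulations*, Princeton, 1977.

[Pa] R. Palais, *On the existence of slices for actions of non-compact Lie groups*, Ann. of Math. 73 (1961).

[Pe] G. Perelman, *Alexandrov's spaces with curvatures bounded from below II*, preprint, 1991.

[PR] J. Pan, X. Rong, *Ricci curvature and isometric actions with scaling nonvanishing property*, arXiv:1808.02329.

[Ra] M. S. Raghunathan, *Discrete Subgroups of Lie Groups*, Springer, 1972.

[Ro1] X. Rong, *Gromov-Hausdorff limits of aspherical manifolds*, arXiv:2503.23107.

[Ro2] X. Rong, *Collapsed manifolds with local Ricci bounded covering geometry*, arXiv:2211.09998.

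[So] G. Sosa, *The isometry group of an $RCD^*$ space is Lie*, Potential Anal. 49 (2018).

[Wa] J. Wang, *Fibrations and nilpotent collapsing structure*, arXiv:2611.23726.

[Wl] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., AMS, 1999.

[Za] S. Zamora, *Tori can't collapse to an interval*, arXiv:2004.01505.

[Zh] S. Zhou, *On the Gromov-Hausdorff limits of tori with Ricci conditions*, arXiv:2309.10997.
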